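# Hydrostatic equilibrium on the plane with horizontal dissipation: the sharp Sobolev stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hydrostatic equilibrium of the 2D Boussinesq system with only horizontal dissipation is stable in $H^s(\mathbb R^2)$ for every $s>1$, with no integrability, weight or symmetry assumption. This settles a problem posed by Dong, Wu, Xu and Zhu. The threshold is sharp: stability holds in $B^1_{2,1}$ and fails in $H^s$ for $1/2<s<1$. Stratification is also necessary. For the 2D Navier–Stokes equations with viscosity in one direction, the rest state is unstable in $H^s(\mathbb R^2)$ for every $s>1$, and generic solutions are unbounded in $H^s$.

## 1. Introduction

Let $\nu,\kappa>0$ and $N\ge0$. Perturbations of a fluid at rest with buoyancy frequency $N$ satisfy, for $(x,y)\in\mathbb R^2$,

$$
\begin{aligned}
&\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=\nu\partial_x^2\mathbf u+N\theta e_2,\qquad \operatorname{div}\mathbf u=0,\\
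&\partial_t\theta+\mathbf u\cdot\nabla\theta=\kappa\partial_x^2\theta-Nv .
\end{aligned}\tag{1}
$$

We write $\mathbf u=(u,v)$ and $W=(u,v,\theta)$. For $N=0$ and $\theta=0$, this is the Navier–Stokes system with horizontal viscosity, which we call (NS). Global existence is known [4, 5]. The question is whether Sobolev norms that start small remain small for all time.

### Previous results

Dong, Wu, Xu and Zhu [5] proved $H^2$ stability for (1) on $\mathbb T\times\mathbb R$ and wrote: "When the spatial domain is $\mathbb R^2$, the stability problem in a Sobolev setting remains open."

The best result on $\mathbb R^2$ is due to Wu, Yan and Zhu [17]. For $\nu=\kappa=N=1$ they prove stability, with decay rates, for data small in $H^k\cap W^{3,1}$ with $k\ge14$. Their proof rests on dispersive decay in time, which requires the $L^1$ hypothesis. The different problem with vertical dissipation was recently solved in $H^2$ [18].

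For (NS), $H^2$ stability is known on $\mathbb T\times\mathbb R$ [6]. On $\mathbb R^2$ there are stability results for fractional dissipation of order less than two [16]. Paicu and Zhu [12] proved $H^2$ stability for reflection-symmetric data with small weighted vorticity. Whether higher Sobolev norms of general solutions can grow is asked in [17, §1].

### New results

Initial velocities are always divergence free, and "smooth" means belonging to every $H^m$.

**Theorem 1 (stability).** Let $\nu,\kappa,M>0$ and $s\ge1$. There are $\varepsilon_0,C>0$, depending only on these four numbers, with the following property. If $N>0$, $W_0\in H^s(\mathbb R^2)$ and

$$\|W_0\|_{L^2}\le M,\qquad \|W_0\|_{\dot B^1_{2,1}}\le\varepsilon_0\sqrt N,$$

then the solution of (1) satisfies

$$\sup_{t\ge0}\|W(t)\|_{H^s}^2+\int_0^\infty\|\partial_xW\|_{H^s}^2\,dt\le C\|W_0\|_{H^s}^2,\qquad \sup_{t\ge0}\|W(t)\|_{\dot B^1_{2,1}}\le C\|W_0\|_{\dot B^1_{2,1}} .$$

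Moreover, $\|W(t)\|_{L^\infty}\to0$ as $t\to\infty$.

Since $H^s\subset\dot B^1_{2,1}$ for $s>1$, the equilibrium is stable in every such $H^s$. The case $s=2$ is the problem of [5]. The theorem also covers arbitrarily large data in $H^s$, $s>1$, once $N$ is large enough.

**Theorem 2 (instability).** Let $\nu,\kappa>0$. Assume either

- (a) $N=0$ and $s>1$, or
- (b) $N\ge0$ and $1/2<s<1$.

For all $\varepsilon,K>0$ there are $\mathbf u_0\in C_c^\infty(\mathbb R^2)$ and $T>0$ such that $\|\mathbf u_0\|_{H^s}\le\varepsilon$ and the solution of (1) with data $(\mathbf u_0,0)$ satisfies $\||D_y|^su(T)\|_{L^2}>K$.

In case (a) we have $\theta\equiv0$, so the Sobolev stability problem for (NS) on $\mathbb R^2$ has a negative answer.

**Corollary 3.** Let $s>1$. For a dense $G_\delta$ set of divergence-free data in $H^s(\mathbb R^2)$, the solution of (NS) satisfies $\sup_{t\ge0}\|\mathbf u(t)\|_{H^s}=\infty$.

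For $N>0$ we do not decide stability in $H^1$ itself, and we do not obtain decay rates.

A uniform bound in the anisotropic spaces $H^{0,m}(\mathbb R^2)$ is asserted in [10], but the passage from (27) to (28) there omits a factor $t$. That argument does not use stratification, and Theorem 2(a) shows that its conclusion fails for $N=0$ and $m\ge2$.

### Method and credit

The energy method produces cubic terms $\iint(\partial_xf_1)f_2f_3$. Dissipation puts $\partial_xf_1$ in $L^2_{t,x}$. It puts the other factors only in $L^6_{t,x}$, whereas $L^4_{t,x}$ is needed.

We start from the idea that Fukuda [7] uses for the KP–Burgers equation: treat the dissipative direction by parabolic methods, and recover what is missing from the transverse dispersion by Schrödinger methods. At the frequencies where dissipation degenerates, (1) with $N=1$ and $\nu=\kappa$ behaves like

$$z_t\pm|D_y|^{-1}z_x=\nu z_{xx}.$$

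This is the analogue of his model $\psi_t\pm\partial_x^{-1}\psi_{yy}=\nu\psi_{xx}$.

Our data are not localized, so we replace his kernel asymptotics by an interaction Morawetz functional. Such functionals are used for Schrödinger equations by Planchon–Vega [13] and Ifrim–Tataru [9], and for viscous waves by Bianchini–Bressan [1]. The functional controls products of waves with different horizontal speeds. This suffices because, in every interacting triple, one wave is transversal to both of the others, and $\partial_x$ can always be moved off that wave.

We also use frequency envelopes [15], short-wave perturbations in the spirit of [11], and a Baire argument as in [8].

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm and $\tau_hf=f(\cdot-h)$ for $h\in\mathbb R^2$. The quantities

$$\langle f,g\rangle=\int_{\mathbb R}f\cdot g\,dy,\qquad [f]=\langle f,f\rangle^{1/2}$$

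are functions of $(t,x)$. For a time interval $J$, put

$$\|f\|_{X(J)}=\sup_{t\in J}\|f(t)\|+\|f_x\|_{L^2(J\times\mathbb R^2)} .$$

The inequality $\sup_x[f]^2\le\|f\|\|f_x\|$ gives

$$\|[f]\|_{L^4_tL^\infty_x}+\|[f]\|_{L^6_{t,x}}\lesssim\|f\|_X. \tag{2}$$

Together with $\|f\|^2_{L^2_xL^\infty_y}\le\|f\|\|f_y\|$, it also gives the inequality of [2]:

$$\int|fgh|\lesssim\|f\|^{1/2}\|f_y\|^{1/2}\|g\|\,\|h\|^{1/2}\|h_x\|^{1/2}. \tag{3}$$

**Lemma 4.** Let $m\ge1$ be an integer and $W_0\in H^m$. Then (1) has a unique global solution whose derivatives of order at most $m$ lie in $X([0,T])$ for all $T$. It satisfies $\|W\|_{X([0,\infty))}\le C_{\nu,\kappa}\|W_0\|$. Two such solutions satisfy

$$\|W'-W\|_{X([0,T])}\le C\|W_0'-W_0\|,$$

where $C$ depends only on $T$, $\|W_0\|_{H^1}$ and the parameters.

*Proof.* The first bound is the energy identity. The vorticity $\omega=v_x-u_y$ solves $\omega_t+\mathbf u\cdot\nabla\omega=\nu\omega_{xx}+N\theta_x$, so $\nabla\mathbf u\in X([0,T])$. By (3) and $v_y=-u_x$,

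$$\Big|\int\nabla\theta\cdot\nabla\mathbf u\cdot\nabla\theta\Big|\lesssim\|u_x\|_{H^1}\|\nabla\theta\|^{3/2}\|\nabla\theta_x\|^{1/2}+\|\nabla\mathbf u\|\|\nabla\theta\|\|\nabla\theta_x\| .$$

Young's and Gronwall's inequalities give $\nabla\theta\in X([0,T])$.

Since $\nabla v=\partial_x(v,-u)$, the commutator terms at order $m\ge2$ are bounded by $\int|\nabla^aW_x||\nabla^{m-a}W||\nabla^mW|$ with $0\le a<m$. By (3), these are

$$\lesssim\|W_x\|_{H^1}\|W\|_{H^m}^{3/2}\|W_x\|_{H^m}^{1/2}+\|W\|_{H^{m-1}}\|W\|_{H^m}\|W_x\|_{H^m}.$$

Induction and Gronwall's inequality show that the classical local smooth solutions are global.

For $Z=W'-W$, use (3) and $\partial_yZ_2=-\partial_xZ_1$ to get

$$\int\big(|Z_1||W_x|+|Z_2||W_y|\big)|Z|\lesssim\|W_x\|_{H^1}\|Z\|^{3/2}\|Z_x\|^{1/2}+\|W_y\|\|Z\|\|Z_x\| .$$

This gives the difference estimate and uniqueness. Existence for $H^m$ data follows by approximation. ∎

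## 3. Proof of Theorem 1

The rescaling $W\mapsto N^{-1/2}W(t/N,x/\sqrt N,y/\sqrt N)$ reduces (1) to $N=1$. It preserves the $L^2$ norm and divides the $\dot B^1_{2,1}$ norm by $\sqrt N$, up to equivalence of norms. We estimate only homogeneous norms, so we may assume $N=1$.

Until the end of §3.5, $W$ is a nonzero smooth solution. Implicit constants depend only on $\nu,\kappa,s$.

### 3.1. Set-up

Let $\delta\le1/100$ be a small absolute constant, fixed in §3.4, and put $\lambda_j=(1+\delta)^j$ for $j\in\mathbb Z$. Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. Define

$$P_{\le j}=\varphi(|D|/\lambda_j),\qquad P_j=P_{\le j}-P_{\le j-1},\qquad \Pi=\varphi\Big(\frac{|D_x|}{\delta|D|}\Big).$$

Write $W_j=P_jW$ and $W_{\le j}=P_{\le j}W$. We use the norm $\|W\|_{\dot B^1_{2,1}}=\sum_j\lambda_j\|W_j\|$.

Split $W_j$ into a wave part $w_j=\Pi W_j$ and a diffusive part $d_j=(1-\Pi)W_j$. The spectrum of $d_j$ lies in the cone $\mathcal C=\{|\xi_1|\ge\delta|\xi|\}$. On the spectrum of $w_j$,

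$$|\xi_1|\le3\delta\lambda_j,\qquad \big||\xi_2|-\lambda_j\big|\le3\delta\lambda_j. \tag{4}$$

Fix a compact interval $J=[t_0,t_1]$. Space-time norms are taken over $J$, and $\|\cdot\|_{L^2}$ denotes the space-time norm. Put

$$b_j=\|W_j\|_X,\qquad \mathcal B=\sum_j\lambda_jb_j,\qquad a_j=\sum_k\min\Big\{\Big(\frac{\lambda_k}{\lambda_j}\Big)^{s+1},\Big(\frac{\lambda_k}{\lambda_j}\Big)^{1/2}\Big\}b_k .$$

Then $b_j\le a_j$. The sequence $\lambda_j^{1/2}a_j$ is nonincreasing and $\lambda_j^{s+1}a_j$ is nondecreasing, so $a_j\sim a_k$ when $\lambda_j\sim\lambda_k$. These facts and Young's inequality for sequences give

$$\sum_{k\ge j}a_k^2\lesssim a_j^2,\qquad \sum_j\lambda_ja_j\lesssim\mathcal B,\qquad \sum_j\lambda_j^{2s}a_j^2\lesssim\sum_j\lambda_j^{2s}b_j^2. \tag{5}$$

The two quantities to be controlled are

$$\beta=\sup_{h\in\mathbb R^2}\ \sup_{\lambda_j\ge\frac43\lambda_i}\frac{\big\||\tau_hW_{\le i}|\,|W_j|\big\|_{L^2}}{a_j},\qquad \gamma=\|[W]\|_{L^4_tL^\infty_x}+\|1_{\mathcal C}\widehat W\|_{L^2_tL^1_\xi}.$$

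Note that $\beta\lesssim|J|^{1/2}\|W\|_{L^\infty(J\times\mathbb R^2)}<\infty$.

A *copy* of a vector function $F$ is a function $\mu*F$, where $\mu$ is a time-independent matrix of measures on $\mathbb R^2$ with total variation $\lesssim1$. We use the following examples.

- Translates and components of $F$ are copies of $F$.
- $\lambda_j^{-1}\nabla W_{\le j}$ is a copy of $W_{\le j}$.
- $\lambda_j^{-1}\nabla W_j$ and $m(D)W_j$ are copies of $W_j$, for any fixed symbol $m$ that is smooth away from $0$ and homogeneous of degree $0$.

Incompressibility gives $v=\partial_x\Delta^{-1}\omega$, and

$$\nabla v=\partial_x(v,-u),\qquad v_k=\lambda_k^{-1}\partial_x(\text{a copy of }W_k). \tag{6}$$

Suppose $f$ is a copy of $W_{\le i}$ or of $W_i$, and $g$ is a copy of $W_j$. Minkowski's inequality gives

$$\|fg\|_{L^2}\lesssim\beta a_j\qquad\text{if }\lambda_j\ge\tfrac43\lambda_i. \tag{7}$$

If instead $g$ is a copy of $d_j$, then $\|g_y\|\lesssim\|g_x\|$, so $\|g\|_{L^4_tL^2_xL^\infty_y}\lesssim b_j$. In that case

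$$\|fg\|_{L^2}\le\|[f]\|_{L^4_tL^\infty_x}\|g\|_{L^4_tL^2_xL^\infty_y}\lesssim\gamma a_j\qquad\text{for all }i,j. \tag{8}$$

### 3.2. The diffusive frequencies

The next bound is analogous to the $L^2_tL^\infty$ estimate for the fully viscous 2D Navier–Stokes equations [3].

**Lemma 5.** On $[0,\infty)$ one has $\gamma\lesssim M+M^2$.

*Proof.* The first term of $\gamma$ is bounded by (2) and Lemma 4. The energy estimate at a fixed frequency gives

$$\partial_t|\widehat W|+\min(\nu,\kappa)\xi_1^2|\widehat W|\le|\xi|\,|\widehat{\mathbf u\otimes W}| .$$

Put $g=\partial_x(\mathbf u\otimes W)$. For $\xi\in\mathcal C$ we obtain

$$|\widehat W(t,\xi)|\lesssim e^{-ct|\xi|^2}|\widehat W_0(\xi)|+\int_0^te^{-c(t-t')|\xi|^2}|\widehat g(t',\xi)|\,dt' .$$

The squared $L^2_tL^1_\xi$ norm of the first term is at most

$$\iint\frac{|\widehat W_0(\xi)||\widehat W_0(\xi')|}{c(|\xi|^2+|\xi'|^2)}\,d\xi\,d\xi'\lesssim M^2,$$

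by Schur's test with the weight $|\xi|^{-1}$. For the second term,

$$\int e^{-ct|\xi|^2}|\widehat g|\,d\xi\lesssim t^{-3/4}\sup_{\xi_2}\|\widehat g\|_{L^2_{\xi_1}}\lesssim t^{-3/4}\|g\|_{L^1_yL^2_x}\lesssim t^{-3/4}\|W\|^{1/2}\|W_x\|^{3/2}.$$

The function $\|W\|^{1/2}\|W_x\|^{3/2}$ has $L^{4/3}_t$ norm $\lesssim M^2$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-3/4}$ maps $L^{4/3}$ to $L^2$. ∎

### 3.3. The nonlinearity as a flux plus a source

For $g=g(t,x)$ define

$$\|g\|_Y=\inf\big\{\|G\|_{L^{3/2}(J\times\mathbb R)}+\|S\|_{L^1(J\times\mathbb R)}:\ g=\partial_xG+S\big\}.$$

If $g\in L^1$, then in any such decomposition $G(t,\cdot)$ is absolutely continuous and vanishes at $\pm\infty$ for almost every $t$. Hence

$$\int_J\Big|\int g\,dx\Big|\,dt\le\|g\|_Y. \tag{9}$$

**Lemma 6.** Suppose $\|f_1f_2\|_{L^2}+\|f_1f_3\|_{L^2}\le A$ and $\|f_2\|_X+\|f_3\|_X\le A'$. Then each of

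$$\int(\partial_xf_1)f_2f_3\,dy,\qquad\int f_1(\partial_xf_2)f_3\,dy,\qquad\int f_1f_2(\partial_xf_3)\,dy$$

has $Y$ norm $\lesssim AA'$.

*Proof.* The last two are bounded in $L^1$ by Cauchy–Schwarz. The sum of all three is $\partial_xG$, where $G=\int f_1f_2f_3\,dy$. Since $|G|\le[f_1f_2][f_3]$, (2) gives $\|G\|_{L^{3/2}}\lesssim AA'$. ∎

We call $f_1$ the *pivot*. The decompositions in this proof are explicit, so they can be integrated over translation parameters and summed.

**Proposition 7.** Let $T=m(D)P_j$, where $m$ is a fixed matrix symbol that is smooth away from $0$, homogeneous of degree $0$, and satisfies $m(-\xi)=\overline{m(\xi)}$. Then

$$\|\langle TW,T(\mathbf u\cdot\nabla W)\rangle\|_Y\lesssim(\beta+\gamma)a_j^2 .$$

*Proof.* The function $TW$ is a copy of $W_j$. The kernel $\mathcal K$ of $T$ satisfies $\int(1+\lambda_j|h|)|\mathcal K(h)|\,dh\lesssim1$. Let $n$ be the least integer with $\lambda_n\ge16$, and put $i=j-n$. Decompose

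$$\mathbf u\cdot\nabla W=\mathbf u_{\le i}\cdot\nabla W+\sum_{k>i}\mathbf u_k\cdot\nabla W_{\le k-n}+\sum_{k>i}\sum_{l>k-n}\mathbf u_k\cdot\nabla W_l .$$

*First term.* Under $T$ we may replace $W$ by $\widetilde W=\sum_{\lambda_j/2\le\lambda_l\le2\lambda_j}W_l$. Then

$$T(\mathbf u_{\le i}\cdot\nabla W)=\mathbf u_{\le i}\cdot\nabla TW-\int_0^1\!\!\int\mathcal K(h)\Big(\tau_{rh}\big((h\cdot\nabla)\mathbf u_{\le i}\big)\cdot\nabla\tau_h\widetilde W\Big)\,dh\,dr .$$

By incompressibility,

$$\langle TW,\mathbf u_{\le i}\cdot\nabla TW\rangle=\tfrac12\partial_x\int u_{\le i}|TW|^2\,dy .$$

The commutator is a superposition, with bounded total mass, of products of translated factors of the forms

$$(\lambda_j^{-1}\nabla u_{\le i})\,\partial_x\widetilde W\qquad\text{and}\qquad(\nabla v_{\le i})\,\lambda_j^{-1}\partial_y\widetilde W .$$

By (6), $\nabla v_{\le i}$ is the $x$-derivative of a copy of $W_{\le i}$. Every contribution is therefore covered by Lemma 6, with a copy of $W_{\le i}$ as pivot. By (7), the total is $\lesssim\beta a_j^2$.

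*Second term.* Only indices with $\lambda_j/2\le\lambda_k\le2\lambda_j$ contribute. Write the outer $T$ as a superposition of translations and use (6) for $v_k$. We obtain integrals of three copies, of $W_{\le k-n}$, $W_k$ and $W_j$, with one factor differentiated in $x$. Take the first as pivot. By (7), the total is $\lesssim\beta a_j^2$.

*Third term.* A nonzero contribution requires $\lambda_l\lesssim\lambda_j+\lambda_k\lesssim\lambda_k$, so $|l-k|\lesssim1$. As before, we obtain integrals of copies of $W_j,W_k,W_l$, with one factor differentiated in $x$. We claim that each has $Y$ norm $\lesssim(\beta+\gamma)a_k^2$. Summing over $k>i$ with (5) then finishes the proof.

If $\frac43\lambda_j\le\min(\lambda_k,\lambda_l)$, take the copy of $W_j$ as pivot and use (7).

Otherwise the three frequencies are comparable. Split each factor into its wave and diffusive parts. If some factor is diffusive, take it as pivot and use (8).

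It remains to treat three wave factors. Order their frequencies as $\lambda\le\lambda'\le\lambda''$. The $y$-integral vanishes unless three vertical frequencies, one from each spectrum, sum to zero. Among three real numbers with sum zero, the largest modulus is at least twice the smallest. So (4) gives

$$\lambda''\ge2\,\frac{1-3\delta}{1+3\delta}\,\lambda\ge\Big(\frac43\Big)^2\lambda .$$

Hence $\lambda'\ge\frac43\lambda$ or $\lambda''\ge\frac43\lambda'$. Take the lowest-frequency factor as pivot in the first case, and the highest in the second. In both cases (7) applies to the two products involving the pivot. ∎

### 3.4. Interaction of transversal waves

**Proposition 8.** If $\delta$ is a sufficiently small absolute constant, then for $\lambda_j\ge\frac43\lambda_i$ and all $h\in\mathbb R^2$,

$$\big\||\tau_hw_i|\,|w_j|\big\|_{L^2}\lesssim(1+\beta+\gamma)\,\lambda_ia_ia_j .$$

*Proof.* **Step 1: a local energy law.** Put $A_k^2=(1+\beta+\gamma)a_k^2$ and define the real functions

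$$z_k^\pm=T_k^\pm W:=\Pi P_k\big(\theta\mp|D|^{-1}\omega\big).$$

By the Biot–Savart law, $w_k$ is a copy of $(z_k^+,z_k^-)$. The operators $T_k^\pm$ annihilate $(\nabla p,0)$, and $v=-\partial_x|D|^{-2}\omega$. Thus (1) gives

$$(\partial_t\pm\partial_x|D|^{-1})z_k^\pm=\partial_x^2T_k^\pm(\nu\mathbf u,\kappa\theta)-T_k^\pm(\mathbf u\cdot\nabla W). \tag{10}$$

Fix signs $\sigma_i,\sigma_j$. Put $z_i=\tau_hz_i^{\sigma_i}$, $z_j=z_j^{\sigma_j}$, and $\rho_k=[z_k]^2$ for $k\in\{i,j\}$.

On the set (4), the binomial series gives

$$|D|^{-1}=\sum_{m\ge0}c_m\partial_x^{2m}|D_y|^{-2m-1},\qquad c_0=1,\quad 0<c_m\le1 .$$

By telescoping, $2\langle z_k,\partial_x|D|^{-1}z_k\rangle=\partial_xF_k$, where

$$F_k=\sum_{m\ge0}c_m\sum_{e=0}^{2m}(-1)^e\big\langle\partial_x^ez_k,\ |D_y|^{-2m-1}\partial_x^{2m-e}z_k\big\rangle .$$

For the viscous term, the identity $\langle z,g_{xx}\rangle=\partial_x\langle z,g_x\rangle-\langle z_x,g_x\rangle$ and (2) give $\|\langle z,g_{xx}\rangle\|_Y\lesssim\|z\|_X\|g\|_X$. With Proposition 7, equation (10) therefore yields

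$$\partial_t\rho_k+\partial_x(\sigma_kF_k-G_k)=S_k, \tag{11}$$

where, uniformly in $h$,

$$\|G_k\|_{L^{3/2}}+\|S_k\|_{L^1}+\|\rho_k\|_{L^\infty_tL^1_x}+\|\rho_k\|_{L^3}\lesssim A_k^2. \tag{12}$$

**Step 2: the interaction functional.** Let

$$I(t)=\iint_{x<x'}\rho_i(t,x)\rho_j(t,x')\,dx\,dx' .$$

Then $0\le I\lesssim A_i^2A_j^2$, and (11) gives

$$
\begin{aligned}
I'={}&\int(\sigma_j\rho_iF_j-\sigma_iF_i\rho_j)\,dx+\int(G_i\rho_j-\rho_iG_j)\,dx\\
&+\iint_{x<x'}\big(S_i(x)\rho_j(x')+\rho_i(x)S_j(x')\big)\,dx\,dx' .
\end{aligned}
$$

Integrating over $J$ and using (12), we obtain

$$\Big|\iint(\sigma_iF_i\rho_j-\sigma_j\rho_iF_j)\,dx\,dt\Big|\lesssim A_i^2A_j^2. \tag{13}$$

**Step 3: the speeds differ.** Let $\Gamma^2=\sup_h\iint\rho_i\rho_j\,dx\,dt$. This is finite by (2), since $J$ is bounded.

By (4), $\partial_xz_k$ equals $\delta\lambda_k$ times the convolution in $x$ of $z_k$ with a kernel of $L^1$ norm at most $C_0$, an absolute constant. Minkowski's inequality gives, for $e\ge0$,

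$$\big\|[\partial_x^ez_i][z_j]\big\|_{L^2_{t,x}}\le(C_0\delta\lambda_i)^e\,\Gamma,\qquad \big\|[z_i][\partial_x^ez_j]\big\|_{L^2_{t,x}}\le(C_0\delta\lambda_j)^e\,\Gamma .$$

On the spectrum of $z_k$ we also have $|\xi_2|^{-1}\le2/\lambda_k$ and $\big||\xi_2|^{-1}-\lambda_k^{-1}\big|\le6\delta/\lambda_k$. Hence

$$\iint\Big|F_i-\frac{\rho_i}{\lambda_i}\Big|\rho_j\le\frac{\Gamma^2}{\lambda_i}\Big(6\delta+2\sum_{m\ge1}(2m+1)(2C_0\delta)^{2m}\Big)\le\frac{\Gamma^2}{16\lambda_i},$$

provided $\delta$ is small. This fixes $\delta$. The same bound holds with $i$ and $j$ exchanged.

For every choice of signs, $|\sigma_i/\lambda_i-\sigma_j/\lambda_j|\ge1/(4\lambda_i)$. So (13) implies

$$\frac1{4\lambda_i}\iint\rho_i\rho_j\le CA_i^2A_j^2+\frac{\Gamma^2}{8\lambda_i}.$$

Taking the supremum over $h$ gives $\Gamma^2\lesssim\lambda_iA_i^2A_j^2$. Bernstein's inequality in $y$ then gives

$$\|z_iz_j\|_{L^2}\lesssim\lambda_i^{1/2}\Gamma\lesssim\lambda_iA_iA_j .$$

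This holds for all $h$ and all signs, so it passes to copies. ∎

### 3.5. Closing the estimates

For $\lambda_j\ge\frac43\lambda_i$,

$$|\tau_hW_{\le i}||W_j|\le|\tau_hW_{\le i}||d_j|+|\tau_h(1-\Pi)W_{\le i}||w_j|+\sum_{l\le i}|\tau_hw_l||w_j| .$$

The first term has $L^2$ norm $\lesssim\gamma a_j$ by (8). So does the second, because $\|(1-\Pi)W_{\le i}\|_{L^2_tL^\infty_{x,y}}\lesssim\gamma$. For the sum, use Proposition 8 and (5). The result is

$$\beta\lesssim\gamma+(1+\beta+\gamma)\mathcal B. \tag{14}$$

The energy identity for $W_j$, together with (9) and Proposition 7 for $T=P_j$, gives

$$b_j\lesssim\|W_j(t_0)\|+(\beta+\gamma)^{1/2}a_j. \tag{15}$$

Suppose $\gamma\le c$ and $\mathcal B\le c$, where $c=c(\nu,\kappa,s)$ is small. Since $\beta<\infty$, (14) gives $\beta\lesssim c$. Sum (15) and absorb the last term using (5). For some $C_1=C_1(\nu,\kappa,s)\ge1$ we get

$$\mathcal B\le C_1\|W(t_0)\|_{\dot B^1_{2,1}},\qquad \Big(\sum_j\lambda_j^{2s}b_j^2\Big)^{1/2}\le C_1\|W(t_0)\|_{\dot H^s}. \tag{16}$$

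The quantity $\mathcal B$ is continuous in $t_1$ and equals $\|W(t_0)\|_{\dot B^1_{2,1}}$ at $t_1=t_0$. By a continuity argument, (16) holds whenever $\gamma\le c$ and $C_1\|W(t_0)\|_{\dot B^1_{2,1}}<c$.

By Lemma 5, $[0,\infty)$ splits into at most $n_0=n_0(\nu,\kappa,s,M)$ consecutive intervals on each of which $\gamma\le c$. Choose $\varepsilon_0<cC_1^{-n_0}$ and apply (16) on these intervals in turn. This gives

$$\sum_j\lambda_j\|W_j\|_{X([0,\infty))}\le C\|W_0\|_{\dot B^1_{2,1}},\qquad \sum_j\lambda_j^{2s}\|W_j\|^2_{X([0,\infty))}\le C\|W_0\|_{\dot H^s}^2. \tag{17}$$

For general $W_0$, apply (17) to the smooth data $P_{\le k}W_0$, and let $k\to\infty$ using Lemma 4 and Fatou's lemma. Together with the $L^2$ energy bound, this proves the estimates in Theorem 1.

Finally, fix $j$. The equation and Bernstein's inequality give $\partial_tW_j\in L^\infty_tL^2$. So $\|\partial_xW_j(t)\|^2$ is Lipschitz and integrable in $t$, and it tends to $0$. Hence

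$$\|W_j(t)\|_{L^\infty}\lesssim\lambda_j^{1/2}\|W_j(t)\|^{1/2}\|\partial_xW_j(t)\|^{1/2}\to0 .$$

These terms are dominated by a multiple of the first series in (17), so $\|W(t)\|_{L^\infty}\to0$. ∎

## 4. Proof of Theorem 2

We construct a long, thin jet with small $H^s$ norm whose velocity on the axis nearly solves Burgers' equation. The jet then changes the vertical frequency of a much thinner perturbation by a prescribed factor $\Lambda$. Parameters are chosen in the order $\Lambda,\mu,L,\alpha,h$.

### 4.1. A model flow

Fix a nonzero $\phi\in C_c^\infty((-1,1)\times\mathbb R)$, odd in $y$, of the form $\partial_y^{2m}\phi_0$ with $\phi_0\in C_c^\infty$ and $2m\ge s$. Then

$$c_\phi=\frac{\|\phi_{yy}\|^2}{6\,\||D_y|^{s+1}\phi\|\,\||D_y|^{3-s}\phi\|}$$

is finite and positive. Since $s\ne1$, we can choose $\Lambda>0$ with

$$c_\phi\,\varepsilon\,\Lambda^{s-1}>2K. \tag{18}$$

Choose $B_0\in C_c^\infty(\mathbb R)$ with $1+B_0'>0$ everywhere and $B_0(x)=(\Lambda-1)x$ on $[-1,1]$. The solution of $B_t+BB_x=0$ with $B(0)=B_0$ is smooth for $0\le t\le1$. The divergence-free field $\mathbf b=(B,-yB_x)$ has the flow

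$$(x,y)\mapsto\Big(x+tB_0(x),\ \frac{y}{1+tB_0'(x)}\Big).$$

Let $\chi$ solve $\chi_t+\mathbf b\cdot\nabla\chi=0$ with $\chi(0)=\phi_{yy}$. It is smooth and supported in $[0,1]\times I\times I$ for some bounded interval $I$. Since $\chi(1,x,y)=\phi_{yy}(x/\Lambda,\Lambda y)$,

$$\||D_y|^{1-s}\chi(1)\|=\Lambda^{1-s}\||D_y|^{3-s}\phi\|. \tag{19}$$

### 4.2. The jet

Take $a=0$ in case (a), and $1<a<1/(2s-1)$ in case (b). For $0<\mu\le1$ and large $L$, put

$$\ell=L^{-a},\qquad V=\frac{\nu}{\mu L},\qquad r=\frac\ell L,\qquad \sigma=\frac{N\ell}V,\qquad c_*=VL^{1/2}\ell^{1/2-s}.$$

In both cases $r,\sigma,c_*\to0$ as $L\to\infty$ with $\mu$ fixed.

Write the solution of (1) as $V\,(u,rv,\theta)(Vt/L,\,x/L,\,y/\ell)$. From now on $(u,v,\theta)$ denotes these rescaled unknowns. With $D_t=\partial_t+u\partial_x+v\partial_y$, they satisfy

$$
\begin{aligned}
&D_tu+p_x=\mu u_{xx}, &\qquad& r^2D_tv+p_y=\mu r^2v_{xx}+\sigma\theta,\\
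&D_t\theta+\sigma v=(\mu\kappa/\nu)\theta_{xx}, && u_x+v_y=0 .
\end{aligned}\tag{20}
$$

The rescaled vorticity $\omega=r^2v_x-u_y$ satisfies

$$D_t\omega=\mu\omega_{xx}+\sigma\theta_x. \tag{21}$$

Fix an odd $\psi\in C_c^\infty(\mathbb R)$ with $\psi'(0)=1$, and take the data

$$(u,v,\theta)(0)=\big(B_0(x)\psi'(y),\ -B_0'(x)\psi(y),\ 0\big).$$

In the original variables their $H^s$ norm is $O(c_*)$. By uniqueness, $u$ remains even in $y$, and $v,\theta$ remain odd. Put $U(t,x)=u(t,x,0)$.

**Lemma 9.** For fixed $\mu$,

$$\limsup_{L\to\infty}\|U-B\|_{L^2([0,1]\times I)}\le C_B\,\mu,$$

where $C_B$ depends only on $B$.

*Proof.* The energy estimates for (20) and (21) bound $u$, $rv$, $\theta$ and $\omega$ in $X([0,1])$, uniformly for large $L$. Incompressibility and Plancherel's theorem give $\|u_y\|\le\|\omega\|$ and $\|u_{xy}\|\le\|\omega_x\|$. By the trace inequality, $U$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$.

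Let $R=(r+\sigma)^{-1}$ and $\zeta(y)=\zeta_0(y/R)$, where $\zeta_0\in C_c^\infty((-1,1))$ equals $1$ near $0$. Put $\widetilde U=\int_0^\infty\omega\zeta\,dy$. Integrate (21) against $\zeta$ over $y>0$, using $v|_{y=0}=0$. This gives

$$\widetilde U=U+e_0,\qquad \widetilde U_t+\partial_x\big(\tfrac12U^2+e_1\big)=\mu\widetilde U_{xx}+e_2, \tag{22}$$

where

$$
\begin{aligned}
e_0&=\int_0^\infty(u\zeta'+r^2v_x\zeta)\,dy,\\
e_1&=\int_0^\infty\big(\tfrac12u^2\zeta'+r^2uv_x\zeta-\sigma\theta\zeta\big)\,dy,\\
e_2&=\int_0^\infty\big((r^2vv_x-uu_x)\zeta'+uv\zeta''\big)\,dy .
\end{aligned}
$$

For $0\le y\le R$ we have $|v|\le R^{1/2}[u_x]$. Therefore

$$
\begin{aligned}
|e_0|&\lesssim R^{-1/2}\big([u]+[rv_x]\big),\\
|e_1|&\lesssim R^{-1}\big([u]^2+[u][rv_x]\big)+R^{-1/2}[\theta],\\
|e_2|&\lesssim R^{-1}\big([u][u_x]+[rv][rv_x]\big).
\end{aligned}
$$

So, on $[0,1]\times\mathbb R$, we have $e_0\to0$ in $L^2$, $e_1\to0$ in $L^1+L^2$, and $e_2\to0$ in $L^1$. Also $\widetilde U(0)\to B_0$ in $L^2$.

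We use the Aubin–Lions–Simon lemma [14, Corollary 4]: for a bounded interval $I'$, a family bounded in $L^2(0,1;H^1(I'))$ with time derivatives bounded in $L^1(0,1;L^2(I'))$ is precompact in $L^2((0,1)\times I')$. By (22), it applies to every fixed mollification of $\widetilde U$ in $x$. The mollifications of $U$ approximate $U$ in $L^2$ uniformly in $L$, and $e_0\to0$. Thus every sequence $L\to\infty$ has a subsequence along which $U\to U_\infty$ in $L^2_{\rm loc}([0,1]\times\mathbb R)$.

By (22), $U_\infty\in L^\infty_tL^2_x\cap L^2_tH^1_x$ solves Burgers' equation with viscosity $\mu$ and data $B_0$. The difference $e=U_\infty-B$ satisfies $e(0)=0$ and

$$e_t+(Be+\tfrac12e^2)_x=\mu e_{xx}+\mu B_{xx}\qquad\text{in }L^2_tH^{-1}_x .$$

Hence

$$\frac{d}{dt}\|e\|_{L^2_x}^2\le\|B_x\|_{L^\infty}\|e\|_{L^2_x}^2+2\mu\|B_{xx}\|_{L^2_x}\|e\|_{L^2_x}.$$

Gronwall's inequality gives $\|e\|_{L^\infty_tL^2_x}\le C_B\mu$. ∎

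The value of $\mu$ is chosen below and depends only on $\phi$ and $B$. Given $\mu$, fix $L$ so large that the jet has initial $H^s$ norm at most $\varepsilon/2$ in the original variables, and

$$\|U-B\|_{L^2([0,1]\times I)}\le2C_B\,\mu. \tag{23}$$

### 4.3. The perturbation

Define $\alpha>0$ by $c_*\alpha\||D_y|^{s+1}\phi\|=\varepsilon/3$. For $0<h<1$, let $(u^h,v^h,\theta^h)$ solve (20) with the data of the jet plus

$$\alpha\big(-h^{s-1/2}\phi_y,\ h^{s+1/2}\phi_x,\ 0\big)(x,y/h).$$

This solution has the same symmetry as the jet. By Plancherel's theorem, the $H^s$ norm of the added term in the original variables tends to $\varepsilon/3$ as $h\to0$. So for small $h$ both data have norm at most $\varepsilon$.

Below, $O(\cdot)$ and $o(\cdot)$ refer to $h\to0$ with all other parameters fixed. Lemma 4 gives

$$\|(u^h-u,\,v^h-v,\,\theta^h-\theta)\|_{X([0,1])}=O(h^s). \tag{24}$$

Put

$$Q^h(t,x,y)=\alpha^{-1}h^{3/2-s}(\omega^h-\omega)(t,x,hy),\qquad \mathbf b^h=(u^h,\,h^{-1}v^h)(t,x,hy).$$

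The field $\mathbf b^h$ is divergence free. Subtracting the two vorticity equations gives

$$Q^h_t+\mathbf b^h\cdot\nabla Q^h-\mu Q^h_{xx}=f^h,\qquad Q^h(0)=\phi_{yy}+r^2h^2\phi_{xx}, \tag{25}$$

where

$$f^h=\alpha^{-1}h^{3/2-s}\big(\sigma(\theta^h-\theta)_x-(u^h-u)\omega_x-(v^h-v)\omega_y\big)(t,x,hy).$$

By (24) and the smoothness of the jet, $\|f^h\|_{L^1_tL^2}=O(h)$. The energy estimate for (25) gives

$$\sup_{0\le t\le1}\|Q^h(t)\|+\mu^{1/2}\|Q^h_x\|_{L^2}\le2\|\phi_{yy}\|+o(1). \tag{26}$$

By (24), $(u^h-u)(t,x,hy)$ has $X$ norm $O(h^{s-1/2})$, which tends to $0$ because $s>1/2$. So $b_1^h\to U$ and $\partial_xb_1^h\to U_x$ in $L^2_{\rm loc}([0,1]\times\mathbb R^2)$. By symmetry, $b^h_2=-\int_0^y\partial_xb_1^h\,dy'$. Hence $\mathbf b^h\to(U,-yU_x)$ in the same space.

Test (25) against $\chi$, and put $E=U-B$. We obtain

$$\int Q^h(1)\chi(1)=\|\phi_{yy}\|^2+\int_0^1\!\!\int Q^h\big(E\chi_x-yE_x\chi_y+\mu\chi_{xx}\big)+o(1).$$

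Integrate the term containing $E_x$ by parts in $x$. By (23) and (26), the double integral is at most $C\mu^{1/2}+o(1)$ in modulus, where $C$ depends only on $\phi$ and $B$. Choose $\mu$ so that $C\mu^{1/2}\le\frac12\|\phi_{yy}\|^2$. Then

$$\liminf_{h\to0}\int Q^h(1)\chi(1)\ge\tfrac12\|\phi_{yy}\|^2. \tag{27}$$

Let $g^h=\alpha^{-1}h^{1/2-s}(u^h-u)(1,x,hy)$. By (24), $Q^h(1)+\partial_yg^h$ is the $x$-derivative of a function with $L^2$ norm $O(h)$. Therefore

$$\int Q^h(1)\chi(1)=\int g^h\chi_y(1)+O(h)\le\||D_y|^sg^h\|\,\||D_y|^{1-s}\chi(1)\|+O(h).$$

Scaling gives $\||D_y|^sg^h\|=\alpha^{-1}\||D_y|^s(u^h-u)(1)\|$. Combining this with (27), (19) and (18),

$$\liminf_{h\to0}\ c_*\||D_y|^s(u^h-u)(1)\|\ge c_\phi\,\varepsilon\,\Lambda^{s-1}>2K .$$

The quantity on the left is the $L^2$ norm of $|D_y|^s$ applied to the difference of the two horizontal velocities, in the original variables at time $T=L/V$. For small $h$, at least one of the two solutions therefore satisfies the conclusion of Theorem 2. ∎

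**Remark.** We may take $B_0$ and $\phi$ odd in $x$. After exchanging the coordinates, the data then have the reflection symmetry assumed in [12]. So the weighted smallness hypothesis there cannot be dropped.

### 4.4. Proof of Corollary 3

We return to the original variables. Let $\mathcal O_K$ be the set of divergence-free data in $H^s$ whose solution of (NS) satisfies $\sup_t\|\mathbf u(t)\|_{H^s}>K$. The $H^s$ norm, allowed to be infinite, is weakly lower semicontinuous on $L^2$. By Lemma 4, $\mathcal O_K$ is therefore open.

To prove density, let $\mathbf a$ be any smooth solution of (NS), and take $\mathbf u$ and $T$ from Theorem 2(a). For $h\in\mathbb R^2$, the field $\mathbf u+\tau_h\mathbf a$ solves (NS) with the force

$$\mathbf u\cdot\nabla\tau_h\mathbf a+\tau_h\mathbf a\cdot\nabla\mathbf u .$$

This force tends to $0$ in $L^1(0,T;L^2)$ as $|h|\to\infty$, and the gradient of $\mathbf u+\tau_h\mathbf a$ is bounded uniformly in $h$. By the $L^2$ energy estimate, the exact solution with data $\mathbf u_0+\tau_h\mathbf a(0)$ differs from $\mathbf u+\tau_h\mathbf a$ by $o(1)$ in $L^2$ at time $T$.

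At time $T$ it thus converges weakly to $\mathbf u(T)$, so its $H^s$ norm exceeds $K$ for large $|h|$. Translating back, $\mathbf a(0)+\tau_{-h}\mathbf u_0$ belongs to $\mathcal O_K$, and it lies within $\varepsilon$ of $\mathbf a(0)$. Hence $\mathcal O_K$ is dense. Baire's theorem applied to $\bigcap_{K\in\mathbb N}\mathcal O_K$ finishes the proof. ∎

## References

1. S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005).
2. C. Cao, J. Wu, *Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion*, Adv. Math. 226 (2011).
3. J.-Y. Chemin, I. Gallagher, *On the global wellposedness of the 3-D Navier–Stokes equations with large initial data*, Ann. Sci. École Norm. Sup. 39 (2006).
4. R. Danchin, M. Paicu, *Global existence results for the anisotropic Boussinesq system in dimension two*, Math. Models Methods Appl. Sci. 21 (2011).
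5. B. Dong, J. Wu, X. Xu, N. Zhu, *Stability and exponential decay for the 2D anisotropic Boussinesq equations with horizontal dissipation*, Calc. Var. PDE 60 (2021), 116.
6. B. Dong, J. Wu, X. Xu, N. Zhu, *Stability and exponential decay for the 2D anisotropic Navier–Stokes equations with horizontal dissipation*, J. Math. Fluid Mech. 23 (2021).
7. I. Fukuda, *Asymptotic profile of solutions to the Cauchy problem for the generalized Kadomtsev–Petviashvili equations with anisotropic dissipation in 2D*, arXiv:2603.00956.
8. Z. Hani, *Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schrödinger equations*, Arch. Ration. Mech. Anal. 211 (2014).
9. M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).
10. H. S. Jin, M. Kwak, B. Lkhagvasuren, *A new stability result for the 2D Boussinesq equations with horizontal dissipation*, arXiv:2308.07524.
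11. A. Lifschitz, E. Hameiri, *Local stability conditions in fluid dynamics*, Phys. Fluids A 3 (1991).
12. M. Paicu, N. Zhu, *Stability for the Navier–Stokes and incompressible porous media equations with only vertical dissipation on $\mathbb R^2$*, arXiv:2611.23937.
13. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. École Norm. Sup. 42 (2009).
14. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
15. T. Tao, *Global regularity of wave maps I*, Int. Math. Res. Not. (2001).
16. Z. Wang, J. Wu, N. Zhu, *Stability and decay for the 2D anisotropic Navier–Stokes equations with fractional horizontal dissipation on $\mathbb R^2$*, arXiv:2601.16110.
17. J. Wu, M. Yan, N. Zhu, *Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\mathbb R^2$*, arXiv:2607.19071.
18. *Global stability of the 2D Boussinesq system with vertical viscosity and vertical thermal diffusion*, arXiv:2612.15214.
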